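\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithmic,algorithm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\eps}{\epsilon}
\newcommand{\ceil}[1]{\lceil #1 \rceil}

\begin{document}

\title{Optimal Gossip Algorithms for Multiple Quantile Computations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that uniform gossip can compute $\log n$ exact quantiles as fast as it can compute one.

\smallskip

Haeupler, Mohapatra and Su (PODC 2018) find one exact quantile of $n$ values in $O(\log n)$ rounds with $O(\log n)$ bit messages, and hence $k$ quantiles in $O(k\log n)$ rounds. They also suggest that $\Omega(n)$ rounds are needed for every node to learn its own rank.

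\smallskip

We compute any $k$ exact quantiles in $O(k+\log n)$ rounds with $O(\log n)$ bit messages. This is optimal for every $k$. The corresponding additive bound for approximate quantiles is false: finding an input value near each of $\Theta(1/\eps)$ evenly spaced quantiles takes $\Theta(\min\{\eps^{-1}\log\log n,\ \eps^{-1}+\log n\})$ rounds. Finally, all nodes can learn their exact ranks in $O(n\log\log n/\log n)$ rounds, while every algorithm, with or without network coding, needs $\Omega(n/\log n)$ rounds.
\end{abstract}

\section{Introduction}

A single quantile says little about a data set. To build a histogram, or to divide a network into groups of equal size according to some attribute, one needs many quantiles of the same data. This paper determines what they cost in a gossip network.

\smallskip

We work in the uniform gossip model. There are $n$ nodes, which know $n$ and operate in synchronous rounds. In a round every node first fixes a message of $B=O(\log n)$ bits. It then draws an independent uniformly random partner, and either {\bf pushes} its message to the partner or {\bf pulls} the partner's message.\footnote{As in \cite{SV19,HKRS25}, a node may draw itself. Our algorithms also run when this is forbidden, since a node can simulate a contact with itself.} In particular, a reply does not depend on who asks for it. A node receives all messages pushed to it, and local computation is free. With high probability (w.h.p.) means with probability $1-n^{-C}$ for any desired constant $C$. We write $\log$ for $\log_2$ and assume that $n$ is large.

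\smallskip

Each node holds an $O(\log n)$ bit value. The {\bf exact $\phi$-quantile} is the input value of rank $\ceil{\phi n}$. An {\bf $\eps$-approximate $\phi$-quantile} is an input value whose rank is within $\eps n$ of this. In the {\bf $k$-quantile problem} all nodes are given $\phi_1,\dots,\phi_k$, and each must output all $k$ quantiles. In the {\bf rank problem} the values are distinct and each node must output the rank of its own value.

\smallskip

Kempe, Dobra and Gehrke \cite{KDG03} computed one exact quantile in $O(\log^2 n)$ rounds. Haeupler, Mohapatra and Su \cite{HMS18} reduced this to $O(\log n)$, and to $O(\log\log n+\log\frac1\eps)$ for an $\eps$-approximation. Both bounds are optimal for one quantile. For $k$ exact quantiles, the best bounds we know of are $O(k\log n)$, by repetition, and $O(n)$, by sending every value to every node \cite{Hae16}. Our main result replaces the product by a sum.

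\begin{theorem}\label{thm:main}
For every $k$ and all $\phi_1,\dots,\phi_k\in(0,1]$, the exact $k$-quantile problem can be solved w.h.p.\ in $O(k+\log n)$ rounds of uniform gossip with $O(\log n)$ bit messages.
\end{theorem}

The case $k=1$ is the main theorem of \cite{HMS18}. In general, finding $k$ quantiles costs no more than announcing them. The proof also gives $k$ exact sums in $O(k+\log n)$ rounds (Lemma~\ref{lem:sums}).

\smallskip

One might now expect $O(k+\log\log n+\log\frac1\eps)$ rounds to suffice for $k$ approximate quantiles. They do not.

\begin{theorem}\label{thm:lower}
Let $k\ge2$ and $\eps\ge0$, and suppose that the ranks $\ceil{\phi_i n}$ differ pairwise by more than $2\eps n$. Solving the $\eps$-approximate $k$-quantile problem with probability at least $1/2$ takes $\Omega(\min\{k\log\log n,\ k+\log n\})$ rounds.
\end{theorem}

The proof uses that the outputs are input values, as they are in \cite{HMS18}. Together with the $\Omega(\log n)$ bound for one exact quantile \cite{HMS18}, this shows that Theorem~\ref{thm:main} is optimal for any $k$ distinct ranks. Theorem~\ref{thm:lower} is matched by Theorem~\ref{thm:main} when $k\ge\log n/\log\log n$, and by $k$ runs of the algorithm of \cite{HMS18} when $\eps\ge1/\poly(\log n)$. For $k=\Theta(1/\eps)$ one of these always applies.

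\begin{corollary}
For $1/n\le\eps\le1/8$, the round complexity of $\eps$-approximating all of the quantiles $3\eps,6\eps,9\eps,\dots$ is $\Theta(\min\{\eps^{-1}\log\log n,\ \eps^{-1}+\log n\})$.
\end{corollary}

For the rank problem with error $\eps n$, the bound in \cite{HMS18} is $O(\frac1\eps(\log\log n+\log\frac1\eps))$. For exact ranks that paper notes the $O(n)$ bound and considers it likely to be optimal. We show that it is not optimal, but that it is within a logarithmic factor of the truth.

\begin{theorem}\label{thm:rank}
The rank problem can be solved w.h.p.\ with error $\eps n$ in $O(1/\eps+\log n)$ rounds, and exactly in $O(n\log\log n/\log n)$ rounds. For $0\le\eps\le1/8$, solving it with error $\eps n$ with probability at least $1/2$ takes $\Omega(\min\{1/\eps,\ n/\log n\})$ rounds.
\end{theorem}

Thus the rank problem has complexity $\Theta(1/\eps)$ for $\frac{\log n}{n}\le\eps\le\frac1{\log n}$. For exact ranks a factor $\log\log n$ remains open. We also do not determine the complexity of the approximate $k$-quantile problem for all pairs $(k,\eps)$. Our constants are large, and unlike \cite{HMS18} we do not treat failures.

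\paragraph{Technical Summary.}
The essential case is $k=\log n$, where a message has room for only $O(1)$ bits per quantile. The tournaments of \cite{HMS18} exchange whole values. A value cannot simply be sent in pieces, because the partner changes in every round.

We replace the tournament by a search which makes $O(\log n)$ approximate comparisons. Each compared quantity is a bounded multiple of the previous one plus a bounded correction. A node can therefore keep an unbiased estimate of it in $O(1)$ expected bits. The corrections for \emph{all} possible futures of the search are created at the start, as tokens. A token that is needed $j$ steps from now has $O(j)$ bits and is exponentially rare in $j$. It multiplies as its time approaches.

Agreeing on the outcome of each comparison would take too long. Instead every node keeps its own position in the search tree, and a voting rule holds most nodes within one step of a common center, which advances at constant speed. A short hash then suffices to communicate $k$ positions. This gives $k$ quantiles with error $n^{-\Omega(1)}$. We make them exact by deleting and duplicating values, as in \cite{HMS18}.

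For Theorem~\ref{thm:lower} we show that coding does not help during the first $\Theta(\log n)$ rounds. For the rank lower bound we show that $T$ rounds of gossip can be traded for a fixed script, which all nodes replay without communicating, at a cost of $2^{O(TB)}$ in an exponential potential.

\paragraph{Related Work}
Doerr et al.\ \cite{DGMSS11} analyzed the median-of-three dynamics. Haeupler, Kaufmann, Ravi and Schaller \cite{HKRS25} made the approximation algorithm of \cite{HMS18} robust against adversaries, for a single quantile. Su and Vu \cite{SV19} studied frequency moments in the gossip model. They also sort in $2^{O(\sqrt{\log n})}$ rounds on a fixed expander, in contrast with Theorem~\ref{thm:rank}. Approximate ranking is known in peer-to-peer systems as slicing \cite{GVBKR09}. Spreading $k$ given messages in $O(k+\log n)$ rounds is due to Haeupler \cite{Hae16}.

Several ingredients are borrowed. Querying a weighted median and reweighting is standard in noisy binary search \cite{BH08}. Voting against a shared random threshold is Rabin's idea \cite{Rab83}, and decoding a hash with side information goes back to Slepian and Wolf \cite{SW73}. Our summation uses the halving step of push-sum \cite{KDG03} with a norm-scaled quantizer, as in compressed gossip on fixed graphs \cite{KSJ19}. The exact rank algorithm broadcasts a simple monotone minimal perfect hash function \cite{BBPV09}. The hard inputs for ranks follow the usual reduction from augmented indexing to greater-than \cite{MNSW98}.

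\section{The Median Search Algorithm}\label{sec:search}

In Sections~\ref{sec:search} and~\ref{sec:exact} we assume $k\le\log n$; larger $k$ is handled in batches. Let $N$ be the power of $16$ in $[n^c,16n^c)$, where $c>0$ is a small absolute constant fixed in Section~\ref{sec:pack}. For a distribution $\mu$ on $[N]=\{1,\dots,N\}$, write $\mu(f)$ for the mean of a function $f$. Call $y\in[N]$ a \emph{near-median} if $\mu(x<y)$ and $\mu(x>y)$ are both at most $\frac12+\frac1N$.

\begin{theorem}\label{thm:median}
Suppose each node $v$ holds distributions $\mu_{v,1},\dots,\mu_{v,k}$ on $[N]$, and let $\mu_i=\frac1n\sum_v\mu_{v,i}$. In $O(\log n)$ rounds, w.h.p., all nodes can agree on a near-median of every $\mu_i$.
\end{theorem}

The proof has three parts. We first give a centralized search for one distribution $\mu$. We then run it in an idealized network with unbounded messages. Finally we fit $k$ such runs into the real network.

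\subsection{Part I: A Centralized Search}

Let $G(y)=\mu(x\le y)-\frac12$ for $0\le y\le N$. The search learns about $\mu$ only through \emph{tests} ``$Z\gtrsim\theta$''. The answer yes is \emph{allowed} if $Z\ge\theta-1$, and the answer no is allowed if $Z\le\theta+1$.

The search keeps integers $l<r$ and a scale $\lambda$. The \emph{active} elements $l<x<r$ have positive weights $W(x)$, and all others have weight $0$. Let $\Psi=\sum_{l<x<r}1/W(x)$. To \emph{reflect} means to rename each $x$ as $N+1-x$, which replaces $G(y)$ by $-G(N-y)$. The output is reported under its original name.

\begin{algorithm}[H]
\caption{\texttt{SEARCH}}\label{alg:search}
\begin{algorithmic}[1]
\STATE $l\gets0$, $r\gets N$, $\lambda\gets1$, and $W(x)\gets1$ for all active $x$.
\WHILE{$r>l+1$}
\STATE\label{ln:pivot} Let $p$ be the first active element with $\sum_{l<x\le p}1/W(x)\ge\Psi/2$.
\STATE\label{ln:move} If $W(l+1)\ge\lambda>W(p)$, replace $p$ by the last element of weight at least $\lambda$.
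\IF{$Z:=\lambda G(l)+\sum_{l<x\le p}\min\{W(x),\lambda\}\,\mu(x)\ \gtrsim\ 1$}
\STATE (\emph{cut}) $r\gets p$.
\ELSIF{$W(p)<\lambda$}
\STATE (\emph{boost}) Multiply $W$ by $4$ on $(l,p]$ and by $4/5$ on $(p,r)$.
\ELSE
\STATE $\lambda_0\gets\lambda$.
\LOOP
\STATE (\emph{advance}) If $-\lambda G(p)\gtrsim4$, set $l\gets p$ and leave the inner loop.
\STATE (\emph{turn}) If $\lambda G(p)\gtrsim4$, reflect, set $(l,r)\gets(N-p,N-l)$, give all active elements weight $\lambda_0$, and leave the inner loop.
\STATE If $\lambda\ge5N$, output $p$ and stop. Otherwise $\lambda\gets2\lambda$.
\ENDLOOP
\ENDIF
\ENDWHILE
\STATE Output $r$.
\end{algorithmic}
\end{algorithm}

The following facts hold whatever the answers are. The weights are nonincreasing on the active elements. By Line~\ref{ln:move}, a boost happens only when all weights are below $\lambda$. Hence $W\le4\lambda\le40N$ throughout. The inner loop is entered only when $W\ge\lambda$ on $(l,p]$, and then $Z=\lambda G(p)$. The elements active after a turn are those formerly named $l+2,\dots,p$. So a turn increases no weight, and only boosts do.

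\begin{lemma}\label{lem:search}
If all answers are allowed, then \texttt{SEARCH} outputs a near-median after $O(\log N)$ tests. At the start of every iteration of the outer loop,
\[
G(l)\le0\le G(r),\qquad \lambda|G(l)|\le10,\qquad \mu(W)\le240 .
\]
\end{lemma}

\begin{proof}
The invariants hold initially. In a cut, $\lambda G(p)\ge Z\ge0$. In a boost, $\sum_{l<x\le p}W(x)\mu(x)=Z-\lambda G(l)\le12$, so afterwards $\mu(W)\le48+\frac45\cdot240=240$.

On entering the inner loop we have $-10\le\lambda G(p)\le2$. If both inner tests say no, then $\lambda|G(p)|\le5$. Hence $\lambda|G(p)|\le10$ throughout the inner loop, and an output $p$ has $|G(p)|\le1/N$. An advance implies $G(p)<0$, and a turn implies $\lambda G(p)\ge3$. So the invariants are preserved. An output $r$ has $G(r-1)\le0\le G(r)$. In both cases the output is a near-median.

There are $O(\log N)$ doublings of $\lambda$. Since $3>2$, every turn follows a doubling in the same iteration, so there are $O(\log N)$ turns. A turn multiplies $\Psi$ by at most $4$, because $W\le4\lambda_0$ before it. No other iteration increases $\Psi$. A cut at least halves $\Psi$. A boost multiplies it by at most $\frac12\cdot\frac14+\frac12\cdot\frac54=\frac34$. An advance at least halves it, unless $p$ was changed in Line~\ref{ln:move}. In that case all remaining weights are below $\lambda$, and the next iteration is a cut or a boost.

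Initially $\Psi<N$, and $\Psi\ge1/(40N)$ while an active element exists. So there are $O(\log N)$ iterations. Each makes at most three tests, plus two for each doubling.
\end{proof}

Encode the answers so far by a binary string $\pi$, with $1$ for yes. Call $\pi$ \emph{valid} if all its answers are allowed. The next test can be written as $\mu(g_\pi)\gtrsim0$, where the function $g_\pi$ is read off from the algorithm using $G(y)=\mu(\mathbf 1_{[1,y]}-\frac12)$. It depends on $\pi$ but not on $\mu$. Once the search has stopped we put $g_\pi=0$, so both answers are allowed from then on. By Lemma~\ref{lem:search} there is an integer $D=\Theta(\log N)$ such that every valid string of length $D$ determines a near-median.

\begin{lemma}\label{lem:increments}
There are numbers $\alpha_\pi\in[-2,2]$ and functions $f_\pi$, not depending on $\mu$, such that $g_\varnothing=f_\varnothing$ and $g_{\pi a}=\alpha_{\pi a}g_\pi+f_{\pi a}$ for $a\in\{0,1\}$. For an absolute constant $K\ge1$, every valid $\pi$ and every string $\rho$ satisfy
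\[
|\mu(g_\pi)|\le K\qquad\text{and}\qquad\mu(|f_{\pi\rho}|)\le K\,4^{|\rho|}.
\]
\end{lemma}

\begin{proof}
Let $W_\pi$ be the weights at the test following $\pi$, and let $u_y=\lambda(\mathbf 1_{[1,y]}-\frac12)$. The function of an outer test is $u_l-1$ plus a function between $0$ and $W$. It equals $u_p-1$ if the inner loop is entered next. The functions of the inner tests are $\pm u_p-4$.

A cut or boost leaves $u_l$ unchanged, and a doubling doubles $u_p$. After an advance or a turn, the new $u_l$ is the old $\pm u_p$. So for arbitrary answers we can choose $\alpha_{\pi a}\in\{0,\pm1,\pm2\}$ with $|f_{\pi a}|\le4W_\pi+12$. Also $W_{\pi a}\le4W_\pi$ and $|f_\varnothing|\le2$. Both bounds now follow from Lemma~\ref{lem:search} and the bound $\lambda|G(p)|\le10$ in its proof.
\end{proof}

\subsection{Part II: Following the Search without Agreement}

A \emph{token} is a pair $(\rho,\pm)$ consisting of a binary string and a sign. A \emph{sketch} $X$ consists of an integer $z$ and a finite multiset of tokens with nonempty strings. Its size $\|X\|$ is $|z|$ plus the total length of these strings. It can be written in $O(1+\|X\|)$ bits.

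For each string $\sigma$ we define a distribution $P_\sigma$ on sketches. Let $f^+$ and $f^-$ denote the positive and negative parts of $f$. To \emph{cash} means to remove every token $(\varnothing,\pm)$ and add $\pm1$ to $z$ for each.
\begin{itemize}
\item To draw from $P_\varnothing$, take independent Poisson numbers of tokens $(\rho,\pm)$ with means $64^{-|\rho|}\mu(f^\pm_\rho)$, for all $\rho$. Set $z=0$ and cash.
\item To draw from $P_{\sigma a}$, take $64$ independent sketches from $P_\sigma$ and \emph{merge} them as follows. Let $z$ be $\alpha_{\sigma a}$ times the average of their integers, rounded up or down at random without bias. Pool their tokens, replace each $(a\rho,\pm)$ by $(\rho,\pm)$, and discard the tokens that do not start with $a$. Then cash.
\end{itemize}
Merging requires no knowledge of $\mu$. Let $d(\sigma)$ be the number of bits of $\sigma$ after its longest valid prefix.

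\begin{lemma}\label{lem:sketch}
Under $P_\sigma$ we have $\E z=\mu(g_\sigma)$ and $\E e^{\|X\|}\le\exp(8K4^{d(\sigma)})$. If $\sigma$ is valid, then $\Var z\le4K+4$.
\end{lemma}

\begin{proof}
Sums of independent Poisson variables are Poisson. So by induction the token counts are independent Poisson variables with means $64^{-|\rho|}\mu(f^\pm_{\sigma\rho})$, and they are independent of $z$. In particular, the two counts cashed in the last step have means $\mu(f_\sigma^\pm)$. This gives $\E z=\mu(g_\sigma)$.

Let $d=d(\sigma)$. Lemma~\ref{lem:increments} gives $\mu(|f_{\sigma\rho}|)\le K4^{d+|\rho|}$, and by induction on $d$ it gives $|\mu(g_\sigma)|\le2K4^d$. We claim that
\[
\ln\E e^{t(z-\E z)}\le t^2V\quad\text{for }|t|\le1,\qquad\text{where }V=(2K+2)4^d .
\]
Use induction on $|\sigma|$, noting that $d$ does not decrease along extensions. The scaled average contributes at most $64(2t/64)^2V\le t^2V/2$. The rounding contributes at most $t^2/8$, by Hoeffding's lemma. The cashed tokens contribute at most $t^2K4^d$, since $e^t-1-t\le t^2$ on $[-1,1]$. This proves the claim, and with it the variance bound.

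The claim gives $\E e^{|z|}\le2\exp(2K4^d+V)$. The total length $L$ of the tokens satisfies
\[
\ln\E e^{L}\le\sum_{\rho\ne\varnothing}64^{-|\rho|}\mu(|f_{\sigma\rho}|)e^{|\rho|}\le K4^d\sum_{j\ge1}(8e/64)^j\le K4^d .
\]
Multiplying these two bounds finishes the proof.
\end{proof}

The \emph{state} of a node contains a string, called its \emph{position}. An \emph{equipped} state also contains a sketch for its position and a sketch for the parent of its position, if there is a parent. Other states contain no sketches. Initially every node has position $\varnothing$ and a sketch from $P_\varnothing$.

Each iteration uses two fresh uniform \emph{coins} $\theta\in\{0.6,0.7\}$ and $\tau\in\{-\frac12,\frac12\}$, known to all nodes. Let $\delta=2^{-20}$, and let $M\ge640$ be a sufficiently large constant divisible by $4$.

\begin{algorithm}[H]
\caption{\texttt{FOLLOW}$(v)$, one iteration}\label{alg:follow}
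\begin{algorithmic}[1]
\STATE Pull the states that $M$ random nodes had at the end of the previous iteration.
\STATE Let $\sigma$ be the longest string that is a prefix of at least $0.9M$ of their positions.
\STATE Collect the sketch for $\sigma$ from each pulled state that has one. If there are fewer than $M/2$, move to $\sigma$, become unequipped, and skip the remaining lines.
\STATE\label{ln:bit} If some $\sigma a$ is a prefix of at least $\theta M$ pulled positions, choose this bit $a$. Otherwise choose $a=1$ if the integers of the first $M/4$ collected sketches have average at least $\tau$, and $a=0$ if not.
\STATE Move to $\sigma a$. Keep the next collected sketch as the sketch for $\sigma$, and merge the following $64$ into a sketch for $\sigma a$.
\end{algorithmic}
\end{algorithm}

We analyze the \emph{ideal process}, in which the $M$ pulled states are independent draws from the distribution of a state after the previous iteration. All distributions in this part are conditional on the coins.

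\begin{lemma}\label{lem:law}
Condition on the position of a state and on its being equipped. Then each of its sketches has distribution $P_\sigma$, where $\sigma$ is the string that the sketch is for.
\end{lemma}

\begin{proof}
Condition on the pulled positions and on which pulled states are equipped. This determines $\sigma$ and the states that contribute a sketch. By induction the collected sketches are independent draws from $P_\sigma$. The bit $a$ depends only on the first $M/4$ of them, and the new sketches are built from the others.
\end{proof}

Distances between strings are measured in the binary tree. Call a state \emph{good} for a valid string $\xi$ if it is equipped and its position is $\xi$ or a valid child of $\xi$.

\begin{lemma}\label{lem:center}
After each iteration there is a valid string $\xi$, the \emph{center}, determined by $\mu$ and the coins so far, with the following properties.
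\begin{enumerate}
\item[(a)] A state is good for $\xi$ with probability at least $1-\delta$.
\item[(b)] For $j\ge1$, its position is at distance at least $2j$ from $\xi$ with probability at most $\delta^{32^{j-1}}$.
\item[(c)] After $32D$ iterations, $|\xi|\ge2D$ with probability at least $1-e^{-D/2}$ over the coins.
\end{enumerate}
\end{lemma}

\begin{proof}
Initially $\xi=\varnothing$. Consider an iteration that starts with center $\xi$. Let $p_a$ be the probability that a state is good and has position $\xi a$. Call the $M$ pulled states \emph{typical} if:
\begin{itemize}
\item at least $0.99M$ of them are good;
\item for each $a$, the fraction that are good with position $\xi a$ is within $0.01$ of $p_a$;
\item if $\sigma$ is valid and the average in Line~\ref{ln:bit} is computed, it is within $\frac14$ of $\mu(g_\sigma)$.
\end{itemize}
By Lemmas~\ref{lem:sketch} and~\ref{lem:law} and Chebyshev's inequality, this has probability at least $1-\delta$ for large $M$.

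Suppose the sample is typical. The fraction of positions with prefix $\xi a$ is within $0.02$ of $p_a$. So either $\sigma=\xi$, or $\sigma=\xi a$ and $p_a\ge0.88$. In both cases $\sigma$ is valid, and at least $0.89M$ pulled states have a sketch for it. The chosen bit is allowed. Indeed, either it leads to the position of a good state, or it comes from the average, and $|\tau|+\frac14\le1$. Thus the new state is equipped, and its position is a valid child of $\sigma$. There are two cases.

\emph{Case 1: $p_a\ge0.8$ for some $a$.} The new center is $\xi a$. If a typical sample has $\sigma=\xi$, it leads to $\xi a$, since $0.78\ge\theta$. Otherwise it leads to a valid child of $\xi a$. So (a) holds.

\emph{Case 2: $p_0,p_1<0.8$.} The center stays. Every typical sample has $\sigma=\xi$, so (a) holds. With probability at least $\frac14$ the coins satisfy both $|\theta-\max\{p_0,p_1\}|\ge0.05$ and $|\tau-\mu(g_\xi)|\ge\frac12$. Then all typical samples choose the same bit, and the next iteration is in Case~1.

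Hence, whatever the past, the center advances during the next two iterations with probability at least $\frac14$. A Chernoff bound over $16D$ pairs of iterations gives (c).

For $j=1$, (b) follows from (a). Suppose that the new position is at distance at least $2j+2$ from the new center. Then $\sigma$ is at distance at least $2j$ from the old center $\xi$. We claim that the same holds for at least $M/10$ pulled positions. If $\sigma$ is not a prefix of $\xi$, take the positions that extend $\sigma$. Otherwise some $\sigma b$ is a prefix of $\xi$. By the maximality of $\sigma$, more than $M/10$ positions do not extend $\sigma b$, and their paths to $\xi$ pass through $\sigma$. By induction this has probability at most
\[
2^M\delta^{32^{j-1}M/10}\le\delta^{32^{j-1}M/20}\le\delta^{32^j}.\qedhere
\]
\end{proof}

Define the \emph{cost} $Q$ of a state as the distance of its position from the center, plus half the total size of its sketches.

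\begin{lemma}\label{lem:cost}
After every iteration, $\E e^Q$ is at most an absolute constant.
\end{lemma}

\begin{proof}
A position at distance $u$ from the center has $d\le u$, and so does its parent. Given such a position, Lemmas~\ref{lem:sketch} and~\ref{lem:law} and Cauchy--Schwarz bound the expectation of $e^Q$ by $\exp(u+8K4^u)\le\exp(9K4^u)$. By Lemma~\ref{lem:center}(b),
\[
\E e^Q\le e^{36K}+\sum_{j\ge1}\delta^{32^{j-1}}\exp(36K\cdot16^j)<\infty.\qedhere
\]
\end{proof}

\subsection{Part III: Packing $k$ Searches into One Message}\label{sec:pack}

\begin{proof}[Proof of Theorem~\ref{thm:median}]
The nodes elect a leader, which broadcasts the $64D=O(\log n)$ coins (Appendix~\ref{apx:tools}). They then run $32D$ iterations of \texttt{FOLLOW} for all $k$ distributions at once, with the same coins and the same pulls. We first describe and analyze the implementation in the ideal process.

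\smallskip
{\bf Initial sketches.} For $O(\log n)$ rounds every node pulls. In each of these rounds node $v$ offers a fresh pair $(i,x)$, with $i$ uniform in $[k]$ and $x\sim\mu_{v,i}$. Each node keeps the first $R$ pairs it pulls, where $R$ is Poisson with mean $2Kk$. There are enough pairs except with probability $1/n$; in the ideal process we supply any missing ones. It turns a pair $(i,x)$ into the token $(\rho,\pm)$ for search $i$ with probability $64^{-|\rho|}f_\rho^\pm(x)/(2K)$, and discards it with the remaining probability. Lemma~\ref{lem:increments}, applied to a point mass and $\pi=\varnothing$, gives $|f_\rho(x)|\le K4^{|\rho|}$. So these probabilities sum to at most $1$. By Poisson splitting, cashing yields $k$ independent sketches with the required distributions.

\smallskip
{\bf Messages.} Given the coins, the $k$ states of a node remain independent, since each search uses only its own part of the pulled states. By Lemma~\ref{lem:cost} and Markov's inequality, their total cost is at most some fixed $U=O(\log n)$, except with probability $1/n$. In that case all the sketches fit into $O(\log n)$ bits.

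The $k$ positions form an integer of $O(\log^2n)$ bits. The sender transmits a random $O(\log n)$ bit prime and the residue of this integer. The receiver lists all $k$-tuples of strings within total distance $2U$ of its own positions. There are at most $2^{2U+k}3^{2U}=\poly(n)$ of them. If both nodes have total cost at most $U$, the sender's tuple is on the list. If the prime is drawn from a large enough polynomial range, no other listed tuple has the same residue, except with probability $1/n$. So each transmission fails with probability $O(1/n)$. In the real network, a node that cannot encode or decode a message continues arbitrarily.

\smallskip
{\bf The real network.} Trace the final state of the leader backwards. A state depends on $M$ pulled states and, through decoding, on the node's own previous state. Including the initial pulls, we meet at most $(M+1)^{32D}\cdot O(\log n)$ nodes. Since $D=O(\log N)$, we can fix $c$ so that this is at most $n^{1/4}$. Every pull draws a uniform node, so all these nodes are distinct except with probability $O(n^{-1/2})$. As long as they are distinct and nothing above fails, this part of the execution can be coupled to agree with the ideal process.

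By Lemma~\ref{lem:center}(b,c) and a union bound, with probability $1-n^{-\Omega(1)}$ each of the leader's $k$ positions shares its first $D$ bits with the corresponding center. These bits determine a near-median.

Repeat the whole procedure a constant number of times with fresh coins. For each $i$ the leader takes the median of its results. The near-medians of $\mu_i$ form an interval, so this is correct w.h.p. The leader broadcasts the $k$ answers using Lemma~\ref{lem:broadcast}.
\end{proof}

The theorem extends to long values and to arbitrary quantiles.

\begin{corollary}\label{cor:approx}
Let $d$ be a constant. Suppose each node $v$ holds distributions $\mu_{v,i}$ on $[N^d]$ and numbers $\phi_{v,i}\in[0,1]$, with averages $\mu_i$ and $\phi_i$ over the nodes. In $O(\log n)$ rounds, w.h.p., all nodes can agree on $y_1,\dots,y_k\in[N^d]$ with
\[
\mu_i(x<y_i)\le\phi_i+2/N\qquad\text{and}\qquad\mu_i(x\le y_i)\ge\phi_i-2/N .
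\]
They can also agree on estimates of all $\phi_i$ with error at most $3/N$.
\end{corollary}

\begin{proof}
Halve $\mu_{v,i}$, then add mass $(1-\phi_{v,i})/2$ at $1$ and mass $\phi_{v,i}/2$ at $N^d$. It suffices to find a point with new average mass at most $\frac12+\frac1N$ strictly on each side.

We fix its $d$ base-$N$ digits one at a time. We maintain that the interval $I$ of values with the chosen prefix has mass at most $\frac12+\frac1N$ strictly on each side. Map values in $I$ to their next digit, numbered $1,\dots,N$. Map smaller values to $1$ and larger values to $N$. Choosing a near-median of the image as the next digit preserves the invariant. So $d$ calls of Theorem~\ref{thm:median} suffice.

For the last claim let $\mu_{v,i}$ be uniform on $[N]$ and use $y_i/N$.
\end{proof}

\section{Exact Quantile Computation}\label{sec:exact}

To pass from approximate to exact quantiles we need many exact counts at once.

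\begin{lemma}\label{lem:sums}
If each node holds a vector of $k\le\log n$ integers of $O(\log n)$ bits, then w.h.p.\ all nodes can learn the exact sum of the vectors in $O(\log n)$ rounds.
\end{lemma}

\begin{proof}
Node $v$ keeps a vector $z_v\in\mathbb R^k$, initially its input. Bars denote averages over the nodes, norms are Euclidean, and $\Phi=\frac1n\sum_v\|z_v\|^2$. All nodes know a vector $m$ such that $m+\bar z$ is the average input, and a power of two $s$ with $\Phi\le s^2$. Initially $m=0$ and $s=\poly(n)$. We give a stage of $O(\log n)$ rounds that divides $s$ by $N^{1/4}$.

Clipping the entries to $[-s\sqrt N,s\sqrt N]$ would change each coordinate of $\bar z$ by at most $s/\sqrt N$. So by applying Corollary~\ref{cor:approx} to the clipped and rescaled entries, the nodes agree on an estimate of $\bar z$ with error at most $7s/\sqrt N$ per coordinate. They add it to $m$ and subtract it from every $z_v$. Now $\|\bar z\|^2\le49ks^2/N$ and $\Phi\le s^2+\|\bar z\|^2$.

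Next they run $4\log N$ rounds of the following rule. A node with $z_v\ne0$ takes the largest power of two $2^j\le\|z_v\|/(100\sqrt k)$. It rounds the entries of $z_v/2$ to multiples of $2^j$, obtaining $q_v=z_v/2+e_v$ with $\|e_v\|\le\|z_v\|/100$. If $z_v=0$, let $q_v=e_v=0$. The node pushes $q_v$, subtracts $q_v$ from $z_v$, and adds all vectors it receives.

The integer vector $2^{-j}q_v$ has $\ell_1$ norm $O(k)$, so it takes $O(k)$ bits in unary. All numbers are dyadic rationals of polylogarithmic length, so $j$ also fits in the message. A round preserves $\bar z$. Since destinations are independent, the new potential $\Phi'$ satisfies
\begin{align*}
\E\Phi'&\le\frac1n\sum_v\Big\|\frac{z_v}2-(e_v-\bar e)+\frac{\bar z}2\Big\|^2+\frac1n\sum_v\|q_v\|^2\\
&\le\big(0.51\sqrt\Phi+\tfrac12\|\bar z\|\big)^2+0.51^2\,\Phi\ \le\ 0.8\,\Phi+\tfrac12\|\bar z\|^2 .
\end{align*}
At the end of the stage $\E\Phi=O(ks^2/N)$. Hence $\Phi\le s^2/\sqrt N$ with probability $1-n^{-\Omega(1)}$.

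After a constant number of stages $s<1/(2n)$, and rounding $nm$ gives the sum. A majority over a constant number of repetitions is correct w.h.p.
\end{proof}

We now prove Theorem~\ref{thm:main}, following the outer loop of \cite{HMS18}. The nodes hold a multiset $X$, initially the inputs. Each node holds at most $H$ of its elements, for a large constant $H$. For each unresolved $i$ they all know a number $r_i$ such that the $i$th answer is the $r_i$th smallest element of $X$. Initially $r_i=\ceil{\phi_in}$. Choose $d$ so that all inputs lie in $[N^d-1]$, and write $\infty$ for $N^d$. Let $n'=Hn$ and $\eta=2/N$.

\begin{algorithm}[H]
\caption{Exact $k$-Quantile Computation}\label{alg:exact}
\begin{algorithmic}[1]
\FOR{$\ceil{2/c}$ iterations}
\STATE Pad $X$ with copies of $\infty$ so that each node holds exactly $H$ elements.
\STATE\label{st:bracket} For each unresolved $i$, compute points $a_i$ and $b_i$ for the quantiles $r_i/n'-2\eta$ and $r_i/n'+2\eta$.
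\STATE\label{st:count} If at least $r_i$ elements are $\le a_i$, resolve $i$ with answer $a_i$. Otherwise, if fewer than $r_i$ elements are $<b_i$, resolve it with answer $b_i$.
\STATE\label{st:delete} Delete every element that lies in no open interval $(a_i,b_i)$ with $i$ unresolved. Decrease each $r_i$ by the number of deleted elements that are $\le a_i$.
\STATE\label{st:copy} Replace each remaining element by $\sqrt N$ copies, and multiply each $r_i$ by $\sqrt N$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

Each step takes $O(\log n)$ rounds w.h.p., as follows.

\smallskip
{\bf Step \ref{st:bracket}:} Apply Corollary~\ref{cor:approx} twice to the uniform distribution on $X$. If the lower quantile is negative, take $a_i=0$. If the upper one exceeds $1$, take $b_i=\infty$. Fewer than $r_i$ elements are $<a_i$, and at least $r_i$ are $\le b_i$. So the answer lies in $[a_i,b_i]$. Also, at least $r_i-3\eta n'$ elements are $\le a_i$, and at most $r_i+3\eta n'$ are $<b_i$. So $(a_i,b_i)$ contains at most $6\eta n'$ elements.

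\smallskip
{\bf Steps \ref{st:count} and \ref{st:delete}:} These need at most $3k$ counts, which Lemma~\ref{lem:sums} provides.

\smallskip
{\bf Step \ref{st:copy}:} There will be at most $6k\eta n'\sqrt N\le n^{1-c/3}$ copies. Use $\frac12\log N$ phases of $2H$ rounds. In a phase, a node pushes each element that it held at the start of the phase twice, and then drops it. After each phase the elements sit at independent uniform nodes. So some node holds more than $H$ of them with probability at most $n\cdot n^{-cH/3}$, which is small enough for large $H$.

\paragraph{Correctness:}
Step~\ref{st:count} gives correct answers, because the answer lies in $[a_i,b_i]$. If $i$ stays unresolved, its answer lies in $(a_i,b_i)$, and nothing in this interval is deleted. Hence Steps~\ref{st:delete} and~\ref{st:copy} preserve the meaning of $r_i$. After $j$ iterations every value in $X$ has at least $N^{j/2}\ge n^{jc/2}$ copies, while $|X|<n$. So $X$ is empty after $\ceil{2/c}$ iterations, which means that every $i$ has been resolved. This proves Theorem~\ref{thm:main}.

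\section{A Lower Bound}

In both of our lower bounds we strengthen the model. Nodes have identifiers, and in every round every node both pushes and pulls, with independent partners. Messages have exactly $B=O(\log n)$ bits. As the inputs will be random, we may fix the private coins. We call the choices of partners the \emph{pattern}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Split the ranks into $k$ intervals so that the $i$th contains all acceptable ranks for $\phi_i$. Split the nodes into $k$ \emph{classes} of the same sizes. A node $u$ of class $i$ gets the value $(i,t_u,u)$, ordered lexicographically, where the \emph{tags} $t_u\in[n^{10}]$ are independent and uniform. A correct output contains the value of one node from each class. Suppose that the algorithm runs for $T$ rounds.

For a fixed pattern, some node receives at most $2T$ messages. It has at most $n^{10}2^{2TB}$ possible views. The output for any one view is correct with probability at most $n^{-10k}$. Hence $T=\Omega(k)$. It remains to derive a contradiction from
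\[
k\le\log n\qquad\text{and}\qquad T\le\min\Big\{\frac{(k-1)\ln\log n}{8J},\ \frac{\log n}{20}\Big\},
\]
where $J$ is a large constant.

A message \emph{reveals} $u$ if the true value of $t_u$ has conditional probability at least $n^{-5}$, given the content of the message and the pattern of the earlier rounds. For each content and each $u$, at most $n^5$ tags qualify. So a given message reveals $J$ nodes with probability at most $2^Bn^Jn^{-5J}$. For large $J$, with probability $1-o(1)$, no message does so. Say that a node \emph{holds} $u$ if it is $u$ or has received a message that carries $u$. A message \emph{carries} $u$ if it reveals $u$ and its sender holds $u$.

\smallskip
{\bf Many nodes hold no node of some class.} Fix a class and a round. Let $q$ be the fraction of nodes that hold no node of the class. Let $p\le1-q$ be the fraction whose message carries one. A node counted by $q$ is still counted after the round with probability $(1-p)(1-1/n)^{pn}\ge(1-p)^2$. Each choice of a partner changes the count by at most one. By McDiarmid's inequality, w.h.p.\ the new fraction is at least $q(1-p)^2-n^{-1/3}$, for all classes and rounds.

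Put $h=1+\ln(1/q)$. We have $\ln\frac1{1-p}\le2ph$: this is clear for $p\le\frac12$, and otherwise it follows from $1-p\ge q$. While $h\le3\sqrt{\log n}$ we have $q(1-p)^2\ge q^3=n^{-o(1)}$, so a round multiplies $h$ by at most $1+4p+n^{-1/4}$.

In each round the values of $p$ sum to at most $J$ over the classes. So for some class with at most $n/2$ nodes, they sum to at most $JT/(k-1)$ over the rounds. For this class $h$ starts below $2$ and stays below $2\exp(4JT/(k-1)+o(1))\le3\sqrt{\log n}$. Thus $n^{1-o(1)}$ nodes hold no node of this class at the end.

\smallskip
{\bf Most nodes see a tree.} A \emph{chain} is a possibly empty sequence of deliveries in increasing rounds, each received by the sender of the next. Call $v$ \emph{tree-like} if there is at most one chain from each node to $v$.

Expose the pattern backwards in time, and let $S$ be the set of nodes with a chain to $v$ in the exposed rounds. One more round multiplies $|S|$ by at most $3$ in expectation. The senders of its deliveries to $S$ are distinct and outside $S$, except with probability $O(|S|^2/n)$. If this holds in all rounds, then $v$ is tree-like. Separating the event that $|S|$ exceeds $n^{1/4}$, we see that $v$ fails to be tree-like with probability at most $3^Tn^{-1/4}+O(Tn^{-1/2})=O(n^{-1/6})$. So with probability $1-o(1)$ all but $n^{0.9}$ nodes are tree-like.

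\smallskip
{\bf Tree-like nodes output only what they hold.} Fix the pattern, a tree-like $v$, and $u\ne v$. If there is no chain from $u$ to $v$, then $v$ outputs the value of $u$ with probability at most $kn^{-10}$.

Otherwise consider a delivery on this chain. Its content is a function of the tags in the set $S$ of nodes with an earlier chain to its sender. All chains from $S$ to $v$ use this delivery. So the output of $v$ is a function of the content and of the tags outside $S$, and those tags are independent of the tags in $S$. Hence the probability that $v$ outputs the value of $u$ although this message does not reveal $u$ is at most $kn^{-5}$. If all messages on the chain reveal $u$, then $v$ holds $u$. A union bound over $u$, $v$ and the deliveries has total probability at most $n^2Tkn^{-5}=o(1)$.

\smallskip
Together, the three statements show that with probability $1-o(1)$ some node outputs no value of some class. This is the required contradiction.
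\end{proof}

\section{Rank Computation}

In this section we prove Theorem~\ref{thm:rank}.

\subsection{The Algorithms}

For error $\eps n$, apply Theorem~\ref{thm:main} to the ranks divisible by $\ceil{\eps n}$, and let each node locate its value among the results. This takes $O(1/\eps+\log n)$ rounds.

For exact ranks let $s=\lfloor\log n/(4\log\log n)\rfloor$. Divide the sorted values into blocks of $s$ values, the last possibly shorter. By Theorem~\ref{thm:main}, all nodes learn the block boundaries in $O(n/s)$ rounds.

Next every node pulls $s$ batches of $\ceil{n/s^2}$ values. The $j$th batch contains the $j$th value of a given block with probability at least $1/(2s^2)$. So a node sees the whole block with probability at least $(2s^2)^{-s}\ge n^{-1/2}$, independently of the other nodes. Hence w.h.p.\ each block is seen in full by some node. That node can tell, since it knows the boundaries and the size of the block.

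Such a node finds the smallest prime $q$ modulo which the values of the block are distinct. The product of their differences has $O(\log^3n)$ bits, so $q$ has $O(\log\log n)$ bits. The \emph{summary} of the block consists of $q$ and the residues, listed in increasing order of the values. It has $O(s\log\log n)=O(\log n)$ bits and depends only on the block. By Lemma~\ref{lem:broadcast}, all summaries can be broadcast in $O(n/s)$ rounds. Each node then reads its rank from the summary of its own block.

\subsection{The Lower Bound}

The next lemma applies to any problem in which the inputs determine, for each node, a set of correct outputs. A \emph{silent} algorithm is a randomized algorithm that does not communicate.

\begin{lemma}\label{lem:silent}
For every $T$-round gossip algorithm and every distribution on inputs $x$, there is a silent algorithm such that
\[
\Pr[\text{all nodes of the gossip algorithm are correct}]\le2^{(4B+6)T}\ \E_x\exp\Big(-\frac18\sum_vg_v(x)^2\Big),
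\]
where $g_v(x)$ is the probability that node $v$ errs on input $x$ in the silent algorithm.
\end{lemma}

\begin{proof}
We start with an inequality. Let $g,g'$ be independent copies of a random variable in $[0,1]$. Using $e^y\le1+y+y^2$ for $|y|\le1$, and $\Var(g^2)\le4\Var g$, we get
\begin{equation}\label{eq:two}
\ln\E e^{-g^2/8}\le-\frac18\E g^2+\frac1{16}\Var g=-\frac18\,\E\Big(\frac{g+g'}2\Big)^2 .
\end{equation}

The \emph{inbox} $I$ of a node in a round is its pulled message followed by the sorted list of messages pushed to it. Let $\omega(I)=2^{-(B+1)|I|}$, where $|I|\ge1$ is the number of messages. These weights sum to at most $1$. The output of a node is a function of its identifier, its value and its inboxes. Extend this function arbitrarily to all sequences of inboxes.

A \emph{script} $S$ is a sequence of pairs of inboxes, and $\omega(S)$ is the product of all their weights. A node \emph{replays} $S$ by pretending to receive, in each round, a uniformly random member of the next pair.

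Fix $x$. For a script $S$ of length $T-t$, let $g_v^t(S)$ be the probability that $v$ errs if it keeps its actual first $t$ inboxes and then replays $S$. Define
\[
F_t(S)=\exp\Big(-\frac18\sum_vg_v^t(S)^2\Big),\qquad\Phi_t=\sum_S\omega(S)F_t(S).
\]
If all nodes are correct, then $\Phi_T=1$. Replaying a fixed script of length $T$ is a silent algorithm, and the weights of these scripts sum to at most $1$. So it suffices to show that $\E\Phi_t\le2^{4B+6}\Phi_{t-1}$, conditionally on the first $t-1$ rounds. This conditioning fixes the messages of round $t$. Fix also a script $S$ of length $T-t$.

First we make the inboxes independent. For one sender after another, replace its push by independent deliveries to each node with probability $1/n$. To see the effect of one replacement, condition on all other deliveries. Receiving this message multiplies the factor of node $v$ in $F_t(S)$ by some $1+d_v$ with $|d_v|\le1$. Up to a common factor, the expectations of $F_t(S)$ before and after the replacement are $1+\frac1n\sum_vd_v$ and $\prod_v(1+d_v/n)$. Since $\ln(1+y)\ge y-y^2$ for $|y|\le\frac12$, the first is at most $e^{1/n}$ times the second. So all replacements together cost a factor of at most $e$.

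The inboxes are now independent, with a common distribution $\nu$ that has $\E|I|=2$ and does not depend on $S$. Let $I,I'$ be independent draws from $\nu$. The number $g_v^{t-1}((I,I')S)$ is the average of the two values that $g_v^t(S)$ takes when the $t$th inbox of $v$ is $I$ or $I'$. Applying \eqref{eq:two} to each node therefore gives
\[
\E F_t(S)\le e\cdot\exp\big(\E_{I,I'}\ln F_{t-1}((I,I')S)\big).
\]
Let $\Sigma=\sum_{I,I'}\omega(I)\omega(I')F_{t-1}((I,I')S)$. Every pair satisfies
\[
\ln F_{t-1}((I,I')S)\le\ln\Sigma+(B+1)(|I|+|I'|)\ln2 .
\]
Hence $\E F_t(S)\le e\,2^{4(B+1)}\Sigma\le2^{4B+6}\Sigma$. Multiply by $\omega(S)$ and sum over $S$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:rank}]
Let $\Delta=\lfloor2\eps n\rfloor+1$, $s=\min\{\Delta,\ceil{\log n}\}$ and $m=\lfloor n/(2\Delta)\rfloor$. Form $m$ groups, each with $\Delta$ \emph{cluster} nodes and $s$ \emph{probes}. The remaining nodes get fixed values above all others.

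A value is a triple consisting of a group number, a string in $\{0,1,2\}^s$ and a node identifier, ordered lexicographically. Each group draws an independent uniform string $w\in\{0,2\}^s$. Its cluster nodes get the string $w$, and its $j$th probe gets $w_1\cdots w_{j-1}10\cdots0$.

The value of the $j$th probe depends only on $w_1,\dots,w_{j-1}$, and its rank depends only on $w_1,\dots,w_j$. Changing $w_j$ moves the cluster and all later probes to its other side. This changes its rank by at least $\Delta>2\eps n$. So in any silent algorithm, the error probability $g_v$ of this probe is a function of $w_1,\dots,w_j$, and it is at least $\frac12$ for one of the two choices of $w_j$. Exposing the symbols in order gives
\[
\E_x\exp\Big(-\frac18\sum_vg_v(x)^2\Big)\le\Big(\frac{1+e^{-1/32}}2\Big)^{ms}.
\]
By Lemma~\ref{lem:silent}, success probability $\frac12$ forces $TB=\Omega(ms)=\Omega(\min\{n,\ \eps^{-1}\log n\})$. Since $B=O(\log n)$, the theorem follows.
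\end{proof}

\appendix

\section{Tools}\label{apx:tools}

To elect a leader, every node draws a random $O(\log n)$ bit identifier and keeps pushing the largest one it has seen. W.h.p.\ the identifiers are distinct, and the largest reaches all nodes in $O(\log n)$ rounds \cite{Pit87}.

\begin{lemma}\label{lem:broadcast}
Suppose that $m$ strings of $O(\log n)$ bits, numbered $1,\dots,m$, are each known to at least one node. Then w.h.p.\ all nodes can learn all of them in $O(m+\log n)$ rounds with $O(\log n)$ bit messages.
\end{lemma}

\begin{proof}
Haeupler \cite{Hae16} shows that random linear network coding over $\mathbb F_2$, with uniform pushes or pulls, spreads $m$ strings in $O(m+\log n)$ rounds w.h.p., from any initial placement. A message consists of one linear combination of the strings and its $m$ coefficient bits. Apply this to batches of at most $\ceil{\log n}$ strings.
\end{proof}

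\begin{lemma}[Hoeffding's lemma and McDiarmid's inequality]
If $Y$ has mean $0$ and lies in an interval of length $1$, then $\E e^{tY}\le e^{t^2/8}$. If $F$ is a function of $m$ independent variables, and changing any one of them changes $F$ by at most $1$, then $\Pr[F\le\E F-t]\le e^{-2t^2/m}$ for $t\ge0$.
\end{lemma}

\end{document}
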